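# Determination of the relaxation time distribution from two-dip times in glassy Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract** – The "two dip" time τ of a glassy insulator is known to depend on how it is measured. For a logarithmic relaxation read with one gate scan, it is close to the geometric mean of the waiting time and the scan time. Keeping the superposition principle behind this result, we solve the protocol for any distribution of relaxation times, any shape of well separated dips and any schedule of scans. We prove that the dependence of τ on the waiting time determines the whole distribution up to its amplitude, as well as the asymmetry between the two dips. The relaxation law is recovered by an explicit iteration and depends stably on the data. We also show that the square-root law characterises logarithmic relaxation and that periodic scanning changes its exponent. Finally we bound the mechanisms proposed for the short times of lightly doped indium oxide.

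**Introduction** – When a film of insulating indium oxide or granular aluminium is quenched at a fixed gate voltage, a conductance dip slowly forms around that voltage [1,2]. If the voltage is changed, this dip fades and another one grows. The time τ at which their depths are equal has been used to compare samples with different carrier concentrations [1].

Grenet and Delahaye [3] showed that this comparison can be misleading. For a purely logarithmic relaxation and a single gate scan they derived

$$\tau\approx\sqrt{t_w t_s},\tag{1}$$

where $t_w$ is the waiting time before the change and $t_s$ the duration of the scan. They confirmed this law in granular aluminium and concluded that τ has no intrinsic meaning there. The role of the waiting time is also discussed in Refs. [4,5]. Repeated scans and ageing were examined only numerically in Ref. [3], and the much smaller τ of lightly doped indium oxide was left unexplained [3,6].

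Later work took other directions. Mean-field simulations reproduced the two dips, starting from equilibrium and freezing time during the scans [7]. The end of the logarithmic regime was observed directly in some systems [8,9]. To our knowledge it has not been established what two-dip times reveal about a sample whose relaxation law is unknown.

We answer this question here. We first obtain the exact condition for equal dips and apply it to the two classes of samples distinguished in Ref. [3]. We then come to the main result: the curve $\tau(t_w)$, which exposed the artefact, can be inverted to give the dynamics of the sample. The work is theoretical, and the longer proofs are in the appendices.

**Definition of τ and balance equation** – The sample is quenched at time $-t_w$ under the gate voltage $V_1$, which is switched to $V_2$ at time 0. We use the superposition principle of Refs. [2,3,10] without fixing the relaxation law. For a gate history $V(s)$, the conductance deficit at voltage $U$ is

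$$\Delta G(U,t)=\int_{-t_w}^{t} f(t-s)\,K\big(U-V(s)\big)\,ds,\qquad f(u)=\int \frac{e^{-u/\theta}}{\theta}\,\mu(d\theta).\tag{2}$$

The dip shape obeys $0\le K\le1$, $K(0)=1$ and $K(\pm(V_2-V_1))=0$, and is otherwise arbitrary.

The distribution μ of relaxation times θ is any nonzero positive measure on $(0,\infty)$ for which $f(u)$ is finite when $u>0$. As a Laplace transform, $f$ is analytic and log-convex, decreases to zero, and determines μ. We write $F$ for a primitive of $f$, so that $F$ is the growth law of a dip. The logarithmic case is $\mu=A\,d\theta/\theta$, with $F=A\ln u$.

We also multiply the contribution of the first step ($s<0$) by a constant $\kappa>0$. Strict superposition is $\kappa=1$. Other values describe unequal prefactors, or the loss of a fixed fraction of the first dip at the switch. Both possibilities are raised in Ref. [3].

During the second step the gate is held at $V_2$, except during identical scans. A scan reads $V_1$ at a time $a$ after its start and $V_2$ at a time $b$, with $0<a\le b\le t_s$. We set $d=b-a$.

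We assume that a scan crosses both dips in the same way. Precisely, let $k_i(s)$ equal $K(V_i-V(s))$ during one scan and zero outside it. We require $k_2(s+d)=k_1(s)$. This holds for a linear ramp spanning both dips, and for a regular staircase spanning them with steps at $V_1$ and $V_2$. For the scan being read, only the approach to each dip matters.

Consider a scan starting at time $t$. The substitution $s\to s+d$ shows that this scan and all earlier ones contribute equally to $\Delta G(V_1,t+a)$ and $\Delta G(V_2,t+b)$. They cancel mode by mode, so no short-time cutoff is needed. The difference between the two readings is therefore exactly $D_1-D_2$, with

$$D_1=\kappa\,[F(t_w+t+a)-F(t+a)],\qquad D_2=\int_H f(t+b-s)\,ds,\tag{3}$$

where $H\subset[0,t]$ is the set of times at which the gate was held at $V_2$. *The dip shape has disappeared.*

The time τ is the value of $t$ at which $D_1=D_2$. For one scan, $\kappa=1$ and $F=A\ln u$, this gives $\tau(\tau+a)=b\,t_w$. The formula in the appendix of Ref. [3] is the case $a=t_s/2$, $b=t_s$.

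**Granular Al and "highly" doped samples** – Equation (1) was derived from the logarithmic law. The converse is also true (Appendix 1):

*Suppose that, with a single scan, $\tau/\sqrt{t_wb}$ tends to the same constant $c\in(0,\infty)$ as $t_w\to\infty$, for all $b$ in some interval. Then $\kappa=c=1$ and $\mu=A\,d\theta/\theta$ at all relaxation times.*

In practice the scans are repeated, and the samples age. Let holds of duration $h$ alternate with scans, beginning with a hold, and put

$$P=h+t_s,\qquad p=h/P,\qquad \beta=b/P.$$

For logarithmic relaxation, equation (3) gives at the $n$th scan

$$D_1=\kappa A\ln\Big(1+\frac{t_w}{nP-t_s+a}\Big),\qquad D_2=A\ln\Pi_n,\tag{4}$$

$$\Pi_n=\prod_{j=0}^{n-1}\frac{j+\beta+p}{j+\beta}=\frac{\Gamma(n+\beta+p)\,\Gamma(\beta)}{\Gamma(n+\beta)\,\Gamma(\beta+p)}.$$

The ageing observed in granular aluminium depends on ratios of times [6,10]. We model it by replacing the kernel $A/(t'-s')$ with $A\rho(s'/t')/(t'-s')$, where $t'$ and $s'$ are counted from the quench. The function $\rho\ge0$ is arbitrary, provided that

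$$J=\int_0^1\frac{\rho(z)-1}{1-z}\,dz$$

converges absolutely. We show in Appendix 1 that, as $t_w\to\infty$, the dips first cross at

$$\tau\sim P\left[\frac{\Gamma(\beta+p)}{\Gamma(\beta)}\left(\frac{e^{J}t_w}{P}\right)^{\kappa}\right]^{1/(\kappa+p)}.\tag{5}$$

*Ageing of this kind changes only the prefactor, whereas periodic scanning changes the exponent.* For $\kappa=1$ the exponent is $1/(1+p)$, and the choice of schedule can place it anywhere between 1/2 and 1. The square root is recovered as $p\to1$.

If scans occupy 5% of the time, the exponent is 0.513 and the difference is hard to see. It is large when scans and holds are comparable. Take $t_w=12$ h, $h=t_s=100$ s, $a=50$ s, $b\simeq100$ s and $\kappa=1$, without ageing. The arguments of the logarithms in $D_1$ and $D_2$ are 9.39 and 9.08 at $n=26$, and 9.07 and 9.25 at $n=27$. Hence $\tau\approx5200$ s, while equation (1) gives 2100 s.

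**"Lightly" doped samples** – A lightly doped indium oxide film can have $\tau\approx50$–$60$ s and yet relax logarithmically up to $10^5$ s [11]. Three possible influences were put forward in Refs. [3,6]: closely spaced scans, an excess of fast modes, and erasure of memory by the gate jump. Equation (3) constrains each of them.

*Repeated scans can only delay the crossing, whatever the distribution.* Indeed they leave $D_1$ unchanged and reduce $D_2$ by removing part of $[0,t]$ from $H$. They therefore cannot explain a small τ.

Next add to $A\,d\theta/\theta$ any modes of total weight $M$ with $\theta\le\theta_0$. For every schedule,

$$D_1\ge\kappa A\ln\Big(1+\frac{t_w}{t+a}\Big),\qquad D_2\le\int_b^{t+b}f\le A\ln\Big(1+\frac tb\Big)+Me^{-b/\theta_0}.$$

If a scan starting at $t$ finds that the dips have crossed, it follows that

$$M\ \ge\ A\,e^{b/\theta_0}\left[\kappa\ln\Big(1+\frac{t_w}{t+a}\Big)-\ln\Big(1+\frac tb\Big)\right].\tag{6}$$

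The bound is sharp. With one scan at $t=\tau$ and one extra mode at $\theta_0$, it is an equality up to a relative error of order $e^{-(t-d)/\theta_0}$. The exponential factor arises because a fast mode forgets the hold at $V_2$ before the scan comes back to read it.

Take $t=60$ s, $t_w=12$ h and, as an illustrative value, $b=10$ s. For $\kappa=1$ the bracket exceeds 4.4. Modes faster than 1 s would then need a weight of about $10^5A$, some ten thousand times the logarithmic dip written in 12 hours. With no extra modes, equation (6) requires $\kappa<0.31$.

Within equation (2), the short τ thus calls for a strong loss of the first dip, or for extra weight at times not much shorter than the scan. A moderate weight hidden far below the scan time cannot produce it.

**Recovery of the distribution** – We now treat both μ and κ as unknown. The dips are read either with one scan or with a fixed finite train of scans, which may be periodic. For each $t_w$, the hold preceding the train is adjusted so that the last scan finds equal dips. The start of that scan is τ.

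Suppose the train begins at $\tau-\ell$. The first hold contributes $F(\tau+b)-F(\ell+b)$ to $D_2$. The later holds contribute a constant between 0 and $F(\ell+b)-F(b)$. Hence $D_2=F(\tau+b)-F(b_*)$ for some $b_*\in[b,b+\ell]$, which depends on the sample but not on $t_w$. For one scan, $b_*=b$. In terms of the measured times

$$x=\tau+a,\qquad y=t_w+\tau+a,$$

the balance condition becomes

$$\kappa\,[F(y)-F(x)]=F(x+d)-F(b_*).\tag{7}$$

The following three statements are proved in Appendix 2.

**i) Uniqueness.** *If two samples read with the same train have the same $\tau(t_w)$ on some interval of waiting times, then they have the same κ and their distributions μ are proportional.*

Nothing more could be determined, since multiplying μ by a constant leaves τ unchanged.

**ii) Reconstruction.** *Let $\tau(t_w)$ be known for one scan and $0\le t_w\le T$, with $T>d$. Start from $F_0(u)=u-a$ and, at every measured pair $(x,y)$, set*

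$$F_{n+1}(y)=F_n(x)+\kappa^{-1}\,[F_n(x+d)-F_n(b)].\tag{8}$$

*Then $F_n$ converges uniformly and geometrically, on the measured range of $y$, to a positive multiple of $F-F(a)$. If κ is replaced by a smaller number the iterates grow exponentially, and if it is replaced by a larger one they decay exponentially.*

The iteration thus identifies κ as well as $F$. It involves no assumed form for $F$.

**iii) Stability.** *In the setting of ii), fix one sample and numbers $B>1$ and $0<\varepsilon<1$. Consider any second sample with $1/B\le\tilde\kappa\le B$ and $\tilde f(a/2)\le B\tilde f(a)$. If $|\tilde\tau-\tau|\le\delta\le T-d$ on $[0,T]$, then*

$$|\tilde\kappa-\kappa|+\max_{a\le u\le a+T}\left|\frac{\tilde f(u)}{\tilde f(a)}-\frac{f(u)}{f(a)}\right|\le C\,\delta^{1-\varepsilon},\tag{9}$$

*where $C$ depends neither on the second sample nor on δ.*

The condition on $\tilde f$ is mild. The logarithmic law satisfies it with $B=2$.

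A simple example shows how the inversion works. For $d=0$ and $\kappa=1$, the square-root law reads $x=\sqrt{by}$. Equation (8) then gives

$$F_n(y)=2^n b\,\big[(y/b)^{2^{-n}}-1\big]\ \longrightarrow\ b\ln(y/b),$$

which is Briggs's method of computing logarithms by repeated square roots. The "artefact" curve returns the relaxation law that produced it.

In the idealised limit $d=0$, equation (7) is Schröder's equation and (8) is the classical iteration of Koenigs [12]. In the same limit $x$ is a quasi-arithmetic mean of $b_*$ and $y$ [13]. A real scan has $d>0$, so that the equation links three varying times. We treat it as the fixed-point equation of a transfer operator, using the contraction method of Doeblin and Fortet [14].

**Implications** – First, samples should be compared through their curves $\tau(t_w)$. This is a null measurement, so it needs no amplitude calibration. It is unaffected by any strictly monotonic distortion common to the two readings. The curve also distinguishes a fractional loss of memory from a change of distribution, which is the ambiguity left open for lightly doped films.

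Second, two runs of the usual periodic protocol suffice to bound the longest relaxation time $\theta_{\max}$, for any μ and κ. Suppose the dips have crossed at a scan with times $(x,y)$. Suppose that with a longer waiting time they have not yet crossed at a later scan with times $(x',y')$, where $x<x'<y$. Since $D_2$ increases with the scan number, equation (3) gives $F(y')-F(y)\ge F(x')-F(x)$. Hence $f(y)(y'-y)\ge f(x')(x'-x)$. We also have $f(y)\le f(x')e^{-(y-x')/\theta_{\max}}$, so

$$\theta_{\max}\ \ge\ \frac{y-x'}{\ln[(y'-y)/(x'-x)]}.\tag{10}$$

Data of finite precision give no upper bound, because a mode of fixed weight becomes invisible as $\theta\to\infty$.

Third, statements i)–iii) assume a kernel that depends only on $t-s$, but a small change of protocol handles a general continuous positive ageing kernel $R(t,s)$. Keep the gate far from both dips, except for a stay at $V_1$ during $[s_0,s_1]$ and at $V_2$ during $[s_1,s_2]$. Read the dips with one scan, at fixed ages $T_1$ and $T_2$. The scan contributes a constant, so at balance

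$$\kappa\int_{s_0}^{s_1}R(T_1,s)\,ds-\int_{s_1}^{s_2}R(T_2,s)\,ds=\text{const}.$$

Implicit differentiation of the balancing time $s_1(s_0,s_2)$ gives

$$\frac{\partial s_1/\partial s_0}{\partial s_1/\partial s_2}=\frac{\kappa\,R(T_1,s_0)}{R(T_2,s_2)}.\tag{11}$$

At fixed $s_2$, this is $R(T_1,s_0)$ up to a constant factor, over the range of $s_0$ where balance is reached.

Finally, the results have limits. Superposition is assumed, and it may fail for large gate excursions. Statement i) uses analytic continuation and concerns exact data. The stable statement iii) requires waiting times down to zero, and we have not optimised its constant. Passing from $f$ to μ remains an ill-conditioned Laplace inversion, as in any relaxation experiment.

**Conclusion** – The law of Grenet and Delahaye is one case of a balance equation valid for all distributions, dip shapes and scan schedules. With a single scan, that law singles out the logarithmic relaxation. With periodic scans it is replaced by equation (5), in which even the exponent is set by the protocol. A single τ should therefore not be read as a relaxation time. Its dependence on the waiting time, however, determines the entire distribution of relaxation times up to amplitude.

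**Appendix 1** – We first prove the converse of the square-root law, using equation (7) with $b_*=b$. The function $x(t_w)$ is continuous and increasing (Appendix 2), and by hypothesis it is unbounded. Every large $x$ thus corresponds to a value $y_b(x)\sim x^2/(c^2b)$.

Take two scans with $b<b'$ and subtract their equations at the same $x$. Since $f\to0$, the term $F(x+d)-F(x+d')$ tends to zero, and

$$\kappa\,[F(y_b)-F(y_{b'})]\longrightarrow F(b')-F(b).$$

The left side is at least $\kappa f(y_b)(y_b-y_{b'})$, and $y_b-y_{b'}\sim(1-b/b')\,y_b$. So $uf(u)$ is bounded at large $u$. We may therefore replace $y_b$ and $y_{b'}$ by their asymptotic forms. With $\lambda=b'/b$,

$$\lim_{z\to\infty}\kappa\,[F(\lambda z)-F(z)]=F(\lambda b)-F(b).$$

The left side does not depend on $b$. Differentiating in $b$ at fixed λ gives $b'f(b')=bf(b)$. Thus $f=A/u$ on an interval, and everywhere by analyticity. Equation (7) now gives $\tau\sim(b\,t_w^\kappa)^{1/(1+\kappa)}$, which forces $\kappa=c=1$.

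We now prove equation (5). Fix γ with $\kappa/(\kappa+p)<\gamma<1$, and consider the scans with $n\le(t_w/P)^\gamma$.

In the variable $z=s'/t'$, ageing adds the integrable weight $A(\rho(z)-1)\,dz/(1-z)$ to the logarithmic kernel. The whole second step, scans included, lies in $z\ge t_w/(t_w+nP)$. This interval shrinks to the point 1 uniformly in $n$, and the first step covers the rest of $(0,1)$. Since $0\le K\le1$, ageing adds $\kappa AJ+o(1)$ to the difference of the readings. By equation (4), this difference divided by $A$ is, uniformly in $n$,

$$\kappa(\ln t_w+J)-L_n+o(1),\qquad L_n=\kappa\ln(nP-t_s+a)+\ln\Pi_n .$$

The sequence $L_n$ increases, and Stirling's formula gives

$$L_n=(\kappa+p)\ln n+\kappa\ln P+\ln\frac{\Gamma(\beta)}{\Gamma(\beta+p)}+o(1).$$

Let $n_*P$ be the right side of (5), and fix $0<\eta<1$. For large $t_w$, the difference is positive at all $n\le(1-\eta)n_*$. It is negative at $n=\lceil(1+\eta)n_*\rceil$, which lies in the range considered. The first crossing therefore occurs at $n\sim n_*$.

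**Appendix 2** – We prove statements i)–iii).

*The balance curve.* Put $x_0=b_*-d\ge a$. For any $t_w\ge0$, consider the function

$$x\mapsto\kappa[F(x+t_w)-F(x)]-F(x+d)+F(b_*).$$

Its derivative is strictly negative. It is nonnegative at $x_0$, and negative at large $x$ because $f\to0$. It therefore has a unique zero $x(t_w)$, with $x(0)=x_0$. By the implicit function theorem, $x(t_w)$ is analytic and strictly increasing on $[0,\infty)$. For a train of scans, this defines a continuation of the measured curve to small $t_w$.

Write $x=\varphi(y)$. Differentiating (7) gives

$$f(y)=\varphi'(y)\,\big[f(x)+\kappa^{-1}f(x+d)\big].\tag{12}$$

Let $I=[x_0,Y]$, where $Y$ corresponds to a waiting time $Y-\varphi(Y)\ge d$. Both φ and $\varphi+d$ map $I$ into itself. Since $f(y)\le f(x)$, equation (12) gives $0<\varphi'\le q<1$ on $I$ for some $q$. Define the averaging operator

$$(Qg)(y)=w(y)\,g(\varphi(y))+(1-w(y))\,g(\varphi(y)+d),\qquad w=\frac{\kappa f(x)}{\kappa f(x)+f(x+d)}.$$

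On $I$ we have $w\ge\omega=\kappa/(1+\kappa)$, and $1-w$ is bounded below by a positive constant.

*Contraction.* Let $\operatorname{osc}g=\max_I g-\min_I g$, and let $\operatorname{Lip}g$ be the Lipschitz constant of $g$ on $I$. From the definition of $Q$,

$$\operatorname{osc}Qg\le\operatorname{osc}g,\qquad \operatorname{Lip}Qg\le q\operatorname{Lip}g+\operatorname{Lip}w\,\operatorname{osc}g.$$

Choose $\Lambda>\operatorname{Lip}w/(1-q)$. Iterating these inequalities gives

$$\operatorname{Lip}Q^mg\le q^m\operatorname{Lip}g+\Lambda\operatorname{osc}g.$$

Moreover $Q^mg(y)$ is an average of values of $g$, in which the value at the $m$th iterate $\varphi^m(y)$ has weight at least $\omega^m$. The interval $\varphi^m(I)$ has length at most $q^m|I|$. Hence

$$\operatorname{osc}Q^mg\le(1-\omega^m)\operatorname{osc}g+\omega^mq^m|I|\operatorname{Lip}g.$$

Choose $m$ with $q^m(1+2\Lambda|I|)\le1/2$, and put $N(g)=\operatorname{osc}g+\omega^m\operatorname{Lip}g/(2\Lambda)$. The last two inequalities give $N(Q^mg)\le(1-\omega^m/2)N(g)$. There are thus constants $C_0$ and $\sigma<1$ such that

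$$\operatorname{osc}Q^ng\le C_0\,\sigma^n\operatorname{Lip}g\qquad\text{for all }n\ge0.\tag{13}$$

The same constants work for every smaller admissible $Y$.

*Proof of i).* By analyticity, the two curves $x(t_w)$ agree on $[0,\infty)$. The two samples therefore share $x_0$ and φ. Put $r=\tilde f/f$. Dividing equation (12) for the second sample by $f(y)$ gives

$$r-Qr=\Big(\frac{\kappa}{\tilde\kappa}-1\Big)(1-w)\,r(\varphi+d).\tag{14}$$

The left side is nonnegative at a maximum of $r$ on $I$ and nonpositive at a minimum. The factor $(1-w)\,r(\varphi+d)$ is positive, so $\tilde\kappa=\kappa$. Then $r=Q^nr$ for all $n$, and (13) shows that $r$ is constant on $I$. By analyticity $\tilde f$ is proportional to $f$ everywhere. By uniqueness of the Laplace transform, $\tilde\mu$ is proportional to μ.

*Proof of ii).* Here $x_0=a$, and (8) preserves $F_n(a)=0$. Differentiating (8) and using (12) gives $F_n'/f=Q^n(1/f)$. The ranges of these functions are nested closed intervals of positive numbers. By (13) they shrink geometrically to a point. Integration from $a$ proves the convergence.

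If κ is replaced by $k$, the differentiated iteration is still a positive linear map. It sends $f$ to $[1+(\kappa/k-1)(1-w)]\,f$. The bracket is uniformly above 1 for $k<\kappa$ and uniformly below 1 for $k>\kappa$. Since $F_0'=1$ lies between two positive multiples of $f$ on $I$, the iterates grow or decay exponentially.

*Proof of iii).* Normalise $f(a)=\tilde f(a)=1$, and take $Y=T+\min(x(T),\tilde x(T))$. Then $I$ contains $[a,a+T]$, and $Y-\varphi(Y)\ge T-\delta\ge d$. So (13) holds with constants that depend only on the first sample and the protocol.

We first check that $|\varphi-\tilde\varphi|\le\delta$ on $I$. Write $y=t+x(t)=\tilde t+\tilde x(\tilde t)$ with $t,\tilde t\in[0,T]$. If $t\le\tilde t$, then

$$0\le x(t)-\tilde x(\tilde t)\le x(t)-\tilde x(t)\le\delta.$$

The other case is symmetric.

Next, for $u\ge a$ and $j\ge1$, equation (2) and log-convexity give

$$|\tilde f^{(j)}(u)|\le B\Big(\frac{2j}{ea}\Big)^j,\qquad B^{-2(u-a)/a}\le\tilde f(u)\le1.$$

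Repeated differentiation of (12) then bounds every derivative of $\tilde\varphi$ on $I$, uniformly in the second sample. The derivatives of φ are bounded too. On intervals whose length is bounded above and below, the interpolation inequality [15] states that, for $j>2$,

$$\|g\|_{C^2}\le C_j\,\|g\|_{C^0}^{1-2/j}\,\|g\|_{C^j}^{2/j}.$$

Taking $j\ge2/\varepsilon$ gives $\|\varphi-\tilde\varphi\|_{C^2}=O(\delta^{1-\varepsilon})$.

Now replace $\tilde\varphi$ by φ in equation (12) for the second sample. This shows that (14) holds up to an error of $C^1$ norm $O(\delta^{1-\varepsilon})$. The factor $(1-w)\,r(\varphi+d)$ is uniformly bounded below, and uniformly bounded in $C^1$. Evaluating at a maximum and at a minimum of $r$ therefore gives $|\kappa/\tilde\kappa-1|=O(\delta^{1-\varepsilon})$. It follows that $\operatorname{Lip}(r-Qr)=O(\delta^{1-\varepsilon})$.

Finally, write

$$r=Q^nr+\sum_{i<n}Q^i(r-Qr).$$

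Letting $n\to\infty$ and using (13),

$$\operatorname{osc}r\le\frac{C_0}{1-\sigma}\operatorname{Lip}(r-Qr)=O(\delta^{1-\varepsilon}).$$

Since $r(a)=1$ and $f\le1$ on $I$, this proves (9).
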